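\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\begin{abstract}
We construct bipartite Bell inequalities whose maximal quantum violation is attained by exactly one correlation, and for which that correlation self-tests no entangled state. This answers a question of \v Supi\'c and Bowles, also raised by Man\v cinska and Schmidt. Our correlations have finite-dimensional realizations and are exposed even among commuting operator correlations. One of them is realized by states of Schmidt rank $25$ and $26$, and hence by states of every sufficiently large Schmidt rank.
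\end{abstract}

\title[Exposed correlations and self-testing of states]{Exposed quantum correlations that self-test no entangled state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In a Bell experiment, two separated parties measure a shared state and record the joint distribution of their outcomes. This \emph{correlation} is only a finite list of numbers, yet it sometimes determines the state and the measurements, up to local isometries and unused auxiliary systems. The phenomenon is known as \emph{self-testing} \cite{MY}, and it is a basic tool of device-independent quantum information theory \cite{SB}.

Self-testing is tied to convexity. A correlation that determines both the state and the measurements is an extreme point of the set $C_q$ of finite-dimensional quantum correlations \cite[Proposition C.1]{Goh}. Conversely, when each party has two binary measurements, every nonlocal extreme point is a self-test \cite{BB}. In larger scenarios the measurements can fail to be unique. Kaniewski \cite{Kan} found Bell inequalities with inequivalent optimal measurements, and Tavakoli, Farkas, Rosset, Bancal and Kaniewski \cite{Tav} found extreme correlations with the same feature. In both cases a maximally entangled state is still certified. \v Supi\'c and Bowles \cite[Section 3.5]{SB} asked whether extremality always certifies a state. Product states can be extracted from anything, so the question is the following.

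\vspace{3mm}

\emph{The state self-testing problem.} Does every nonlocal extreme point of the set of quantum correlations self-test some entangled state?

\vspace{3mm}

The closest earlier work is due to Man\v cinska and Schmidt \cite{MS}. They constructed a two-player game that self-tests no state, by letting the players choose between two games that can be won with states of coprime Schmidt ranks. The choice can be read off from the answers, so the two strategies have different correlations. Accordingly, they left two problems about extreme correlations open \cite[Table 1]{MS}: whether a self-test can fail to be robust, and the problem above. The first was recently solved by Chen and Zhao \cite{CZ} using a synchronous correlation. To our knowledge the second has remained open. We show that its answer is negative, even for exposed points of the larger set $C_{qc}$ of commuting operator correlations.

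The paper is arranged as follows. Section \ref{S:prelim} fixes the terminology, and explains why no synchronous correlation can be a counterexample.

In Section \ref{S:ineq}, we prove a Bell inequality whose equality case forces one part of a state to be a rescaled copy of another. It is a variant of the tilted CHSH inequality \cite{AMP,BP} that allows a third, idle part of unknown weight. Applying tilted CHSH tests to parts of a state is an idea from \cite{YN,CGS}, and Coladangelo and Stark \cite{CS} used it to impose equations on multisets of Schmidt coefficients.

In Section \ref{S:link}, we add several of these inequalities, in such a way that the correlation sees only the total weight of each part. We then choose equations that determine these weights but not the multisets. The outcome is the following (Theorem \ref{T:17}).

\begin{theorem}\label{T:main1}
There is a nonlocal correlation $p\in C_q$ which is an exposed point of $C_{qc}$, and which is realized by two states of Schmidt rank $17$ with different Schmidt coefficients. In particular, $p$ self-tests no entangled state.
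\end{theorem}

One could still hope that an extreme correlation certifies a nontrivial divisor of the Schmidt rank, or at least one state from a fixed list. In Section \ref{S:coprime}, we rule out both possibilities (Theorem \ref{T:coprime}).

\begin{theorem}\label{T:main2}
There is a nonlocal correlation $p\in C_q$ which is an exposed point of $C_{qc}$ and has the following properties.
\begin{enumerate}
\item[\rm(1)] It is realized by a state of Schmidt rank $d$ for $d=25$, for $d=26$, and for every $d\geq 600$.
\item[\rm(2)] For every countable set of entangled pure states, there is a finite-dimensional realization of $p$ from which none of them can be extracted.
\end{enumerate}
\end{theorem}

All the realizations that we construct use real projective measurements and pure states of full Schmidt rank. Thus, the conclusions are unaffected if any of these restrictions is built into the definition of self-testing.

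\section{Background and preliminary results}\label{S:prelim}

\subsection{Correlations and their models}
A \emph{scenario} consists of finitely many questions for two parties, Alice and Bob, each question having finitely many answers. A \emph{model} consists of a Hilbert space $\cH$, a unit vector $\psi\in\cH$, and positive operators $M^x_a$ and $N^y_b$ such that
\[
\sum_aM^x_a=I=\sum_bN^y_b,\qquad M^x_aN^y_b=N^y_bM^x_a
\]
for all questions $x$ of Alice and $y$ of Bob. We write $\av{A}=\langle A\psi,\psi\rangle$. The \emph{correlation} of the model is
\[
p(a,b|x,y)=\av{M^x_aN^y_b}=\langle M^x_a\psi,N^y_b\psi\rangle,
\]
and $C_{qc}$ is the convex set of all correlations that arise in this way. Every element of $C_{qc}$ has a \emph{projective} model, in which all $M^x_a$ and $N^y_b$ are projections \cite[Section 3]{Fritz}. In a projective model, a question with answers $\pm1$ is described by a \emph{symmetry}, that is, a self-adjoint unitary. If $A$ is a fixed linear combination of the $M^x_a$ and $B$ is a fixed linear combination of the $N^y_b$, then $\av{A}$, $\av{B}$ and $\av{AB}$ are linear functions of $p$.

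A model is \emph{finite-dimensional} if $\cH=\cH_A\otimes\cH_B$ with both factors finite-dimensional, and the parties act on their respective factors. The correlations of these models form the convex set $C_q$. A correlation is \emph{deterministic} if its values lie in $\{0,1\}$, and \emph{nonlocal} if it is not a convex combination of deterministic elements of $C_q$.

A point $p\in C_{qc}$ is \emph{exposed} if some linear functional attains its minimum over $C_{qc}$ only at $p$. It is then exposed, and hence extreme, in every convex subset of $C_{qc}$ that contains it. If such a point is not deterministic then it is nonlocal, and the functional gives a Bell inequality that is maximally violated by $p$ alone.

\subsection{Self-testing of states}
The \emph{Schmidt spectrum} $\spec(\psi)$ of a unit vector $\psi\in\cH_A\otimes\cH_B$ is the multiset of squares of its non-zero Schmidt coefficients. The cardinality of this multiset is the \emph{Schmidt rank}, and $\psi$ is \emph{entangled} if its Schmidt rank is at least $2$.

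We say that $\psi$ \emph{contains} a unit vector $\varphi\in\cK_A\otimes\cK_B$ if there are isometries $V_A:\cH_A\to\cK_A\otimes\cL_A$ and $V_B:\cH_B\to\cK_B\otimes\cL_B$, and a unit vector $\chi\in\cL_A\otimes\cL_B$, such that
\[
(V_A\otimes V_B)\psi=\varphi\otimes\chi
\]
after reordering the factors. By Stinespring's theorem, this means that $\varphi$ can be extracted from $\psi$ by local channels. By the Schmidt decomposition, it is also equivalent to an equality of multisets
\begin{equation}\label{E:product}
\spec(\psi)=\{\lambda\mu:\lambda\in\spec(\varphi),\ \mu\in\spec(\chi)\}
\end{equation}
for some $\chi$. A correlation $p\in C_q$ \emph{self-tests the state} $\varphi$ if the vector of every finite-dimensional model of $p$ contains $\varphi$. Nothing is required of the measurements. Admitting mixed states or infinite-dimensional models would only make the condition stronger.

The obstruction that we use is elementary. Its first half plays the same role in \cite{MS}.

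\begin{lemma}\label{L:rank}
Assume that $\psi$ has finite Schmidt rank $d$ and contains an entangled state $\varphi$. Then, the Schmidt rank of $\varphi$ divides $d$. If $d$ is prime, then $\spec(\varphi)=\spec(\psi)$.
\end{lemma}
\begin{proof}
Compare cardinalities in \eqref{E:product}. If $d$ is prime, then $\spec(\chi)=\{1\}$.
\end{proof}

\subsection{Synchronous correlations}
A correlation is \emph{synchronous} if the parties have the same questions and answers, and $p(a,b|x,x)=0$ whenever $a\neq b$. The standard structure theory of their models (see for instance \cite[Corollary 3.6]{MPS}) settles the problem affirmatively for this class. We record the short argument, although it is not needed later.

\begin{proposition}\label{P:sync}
Every synchronous nonlocal extreme point $p$ of $C_q$ self-tests a maximally entangled state of Schmidt rank at least $2$.
\end{proposition}
\begin{proof}
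Since $p$ is not deterministic, one of Alice's marginal probabilities, say $\theta$, lies in $(0,1)$. Take a finite-dimensional model of $p$ and compress it to the local supports of $\psi$. In Schmidt bases, $\psi$ corresponds to a positive invertible diagonal matrix $\Lambda$. For $M=M^x_a$ and $N=N^x_a$, synchronicity gives
\[
(M\otimes I)\psi=(M\otimes N)\psi=(I\otimes N)\psi,
\]
that is, $M\Lambda=M\Lambda N^{\mathsf T}=\Lambda N^{\mathsf T}$. It follows that $M^2=M$ and $M\Lambda^2=\Lambda N^{\mathsf T}\Lambda=\Lambda^2M$. Hence $M$ commutes with $\Lambda$, and $N=M^{\mathsf T}$.

The model is therefore a direct sum over the eigenspaces of $\Lambda$, and each summand has correlation $p$ by extremality. If an eigenspace has dimension $n$, then $n\theta$ is the rank of a projection. Thus $\theta$ is rational, and its denominator $m\geq2$ divides the multiplicity of each element of $\spec(\psi)$. By \eqref{E:product}, the vector $\psi$ contains the maximally entangled state of Schmidt rank $m$.
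\end{proof}

\section{An inequality linking two parts of a state}\label{S:ineq}

Fix a number $r>0$ and put
\begin{equation}\label{E:const}
s=\frac1{1+r},\qquad t=\frac r{1+r},\qquad c=\sqrt{1-st},\qquad m=\frac1{st}.
\end{equation}
Then $s+t=1$, $m\geq4$ and $c\geq\sqrt3/2$.

Let $\psi\in\cH$ be a unit vector. Let $P_1,P_2,P_3$ be projections with sum $I$, and let $X$ be a symmetry. Let $B^+$ and $B^-$ be symmetries that commute with $P_1,P_2,P_3$ and $X$. The operators
\[
C=\frac{B^++B^-}2,\qquad D=\frac{B^+-B^-}2
\]
satisfy $C^2+D^2=I$ and $CD+DC=0$. We consider the quantity
\begin{equation}\label{E:gamma}
\begin{split}
\gamma={}&(1+c^2+t^2)\av{P_1}+(1+c^2+s^2)\av{P_2}-2c\av{(P_1-P_2)C}\\
&-\av{XD}+66m^2\av{P_3(I-C)}.
\end{split}
\end{equation}
The next lemma assumes nothing about the position of $X$ relative to the projections $P_j$. This is what will give us exposed points rather than merely extreme ones.

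\begin{lemma}\label{L:ineq}
We have $\gamma\geq0$. Equality holds if and only if the vectors $u_j=P_j\psi$ satisfy
\begin{equation}\label{E:equality}
\begin{aligned}
Cu_1&=cu_1,&\qquad Cu_2&=-cu_2,&\qquad Cu_3&=u_3,\\
Du_1&=sXu_2,& Du_2&=tXu_1,& Du_3&=0.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The operator $Y=XD$ is self-adjoint, with $C^2+Y^2=I$ and $CY+YC=0$. Let $(c_1,c_2,c_3)=(c,-c,1)$ and put
\[
\delta_j=Cu_j-c_ju_j,\qquad \eps_1=Yu_1-su_2,\qquad\eps_2=Yu_2-tu_1,\qquad\eps_3=Yu_3.
\]
Write $n_j=(\|\delta_j\|^2+\|\eps_j\|^2)^{1/2}$, so that \eqref{E:equality} is equivalent to $n_1=n_2=n_3=0$. Expanding the squares gives
\begin{align*}
n_1^2&=(1+c^2)\av{P_1}+s^2\av{P_2}-2c\av{P_1C}-2s\re\langle Yu_1,u_2\rangle,\\
n_2^2&=(1+c^2)\av{P_2}+t^2\av{P_1}+2c\av{P_2C}-2t\re\langle Yu_1,u_2\rangle,\\
n_3^2&=2\av{P_3(I-C)}.
\end{align*}
Since $s+t=1$, we find
\begin{equation}\label{E:sos}
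\gamma=n_1^2+n_2^2+33m^2n_3^2-e,\qquad\text{where}\quad e=\sum_{(j,k)\neq(1,2),(2,1)}\langle Yu_j,u_k\rangle.
\end{equation}

We now estimate $e$. Let $(j,k)$ be one of the pairs in this sum. From $CY+YC=0$ we get
\[
0=\langle Yu_j,Cu_k\rangle+\langle Cu_j,Yu_k\rangle=(c_j+c_k)\langle Yu_j,u_k\rangle+\langle Yu_j,\delta_k\rangle+\langle\delta_j,Yu_k\rangle.
\]
The vector $\delta_k$ lies in $P_k\cH$, because $C$ commutes with $P_k$. The vector $Yu_j-\eps_j$ lies in $P_2\cH$ if $j=1$, lies in $P_1\cH$ if $j=2$, and is zero if $j=3$. Hence $\langle Yu_j,\delta_k\rangle=\langle\eps_j,\delta_k\rangle$, and likewise $\langle\delta_j,Yu_k\rangle=\langle\delta_j,\eps_k\rangle$. The Cauchy--Schwarz inequality now yields
\[
|c_j+c_k|\,|\langle Yu_j,u_k\rangle|\leq n_jn_k,
\]
and therefore
\[
|e|\leq\frac{n_1^2+n_2^2}{2c}+\frac{n_3^2}2+\frac{2n_1n_3}{1+c}+\frac{2n_2n_3}{1-c}.
\]
We have $1/(2c)\leq7/12$ and $1/(1\pm c)=m(1\mp c)\leq2m$. Using also $4mn_jn_3\leq n_j^2/4+16m^2n_3^2$, we obtain
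\[
|e|\leq\frac56(n_1^2+n_2^2)+\Big(32m^2+\frac12\Big)n_3^2.
\]
By \eqref{E:sos}, it follows that $\gamma\geq(n_1^2+n_2^2+n_3^2)/6$. Conversely, if every $n_j$ vanishes, then so do $e$ and $\gamma$.
\end{proof}

\section{Link systems}\label{S:link}

Let $\cI$ be a finite set, whose elements we call \emph{blocks}. A \emph{link} is a triple $\ell=(S,T,r)$, where $S$ and $T$ are disjoint non-empty subsets of $\cI$ and $r>0$. It \emph{joins} two blocks if one of them lies in $S$ and the other in $T$. A \emph{link system} is a set of links such that no two blocks are joined by more than one link. Whenever a link $\ell$ is under discussion, the letters $S,T,r$ refer to it, the constants $s,t,c$ are given by \eqref{E:const}, and $R=\cI\setminus(S\cup T)$. A set of blocks used as a subscript denotes a sum, as in $w_S=\sum_{i\in S}w_i$. A probability vector $w$ on $\cI$ is \emph{balanced} if $w_T=rw_S$ for every link.

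To a link system we attach the following scenario, which we describe through its projective models. Each party has one question with answer set $\cI$. The corresponding projections are $(E_i)$ for Alice and $(F_i)$ for Bob. For each link $\ell$, Alice has one binary question, with symmetry $X_\ell$, and Bob has two, with symmetries $B^+_\ell$ and $B^-_\ell$.

Given a symmetry $X$ that commutes with Bob's operators, let $\gamma_\ell(X)$ be the quantity \eqref{E:gamma} for
\[
(P_1,P_2,P_3)=(E_S,E_T,E_R),\qquad B^\pm=B^\pm_\ell.
\]
We define a linear functional on correlations by
\begin{equation}\label{E:beta}
\beta=\sum_{i\neq j}\av{E_iF_j}+\sum_\ell\Big(\gamma_\ell(X_\ell)+\av{(I-X_\ell)F_R}\Big).
\end{equation}
Each term is non-negative, by Lemma \ref{L:ineq} and because a product of commuting positive operators is positive. Thus $\beta\geq0$ on $C_{qc}$. To describe the equality case, we put
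\[
\psi_i=E_i\psi,\qquad w_i=\|\psi_i\|^2,\qquad\xi_\ell=X_\ell\psi_T,\qquad\eta_\ell=X_\ell\psi_S.
\]

\begin{proposition}\label{P:zero}
Consider a projective model with $\beta=0$. The following statements hold.
\begin{enumerate}
\item[\rm(1)] We have $F_i\psi=\psi_i$ for every block $i$. For every link $\ell$, we have $\xi_\ell\in E_SF_T\cH$, $\eta_\ell\in E_TF_S\cH$, $X_\ell\psi_R=\psi_R$ and
\[
X_\ell\psi=\psi_R+\xi_\ell+\eta_\ell,\qquad B_\ell^\pm\psi=c\psi_S-c\psi_T+\psi_R\pm(s\xi_\ell+t\eta_\ell).
\]
\item[\rm(2)] If $A$ commutes with Bob's operators, then $\langle A\xi_\ell,\xi_\ell\rangle=r\langle A\psi_S,\psi_S\rangle$ for every link $\ell$.
\item[\rm(3)] The vector $w$ is balanced, and it determines the correlation of the model.
\end{enumerate}
\end{proposition}
\begin{proof}
Every term in \eqref{E:beta} vanishes. Hence $E_iF_j\psi=0$ for $i\neq j$, so that $E_i\psi=E_iF_i\psi=F_i\psi$. Similarly, $(I-X_\ell)F_R\psi=0$, which says that $X_\ell\psi_R=\psi_R$.

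Fix a link $\ell$. Lemma \ref{L:ineq} gives \eqref{E:equality} for $(u_1,u_2,u_3)=(\psi_S,\psi_T,\psi_R)$. In particular,
\begin{equation}\label{E:transfer}
D\psi_S=s\xi_\ell,\qquad D\psi_T=t\eta_\ell.
\end{equation}
Since $D$ commutes with $E_S$, the first equation shows that $\xi_\ell\in E_S\cH$. Since $X_\ell$ commutes with $F_T$, we also have $\xi_\ell=X_\ell F_T\psi\in F_T\cH$. The same argument applies to $\eta_\ell$. The formulas in (1) now follow from \eqref{E:equality} and $B_\ell^\pm=C\pm D$.

For (2), note that $D^2\psi_S=(I-C^2)\psi_S=st\psi_S$. By \eqref{E:transfer},
\[
\langle A\xi_\ell,\xi_\ell\rangle=s^{-2}\langle A\psi_S,D^2\psi_S\rangle=\frac ts\langle A\psi_S,\psi_S\rangle=r\langle A\psi_S,\psi_S\rangle.
\]

As $X_\ell$ is unitary, we have $\|\xi_\ell\|^2=w_T$ and $\|\eta_\ell\|^2=w_S$. Taking $A=I$ in (2) shows that $w$ is balanced. The spaces $E_iF_j\cH$ are mutually orthogonal and no two blocks are joined twice, so (1) implies that all the vectors $\psi_i,\xi_\ell,\eta_\ell$ are mutually orthogonal. Their norms depend only on $w$. By (1) again, each vector $M^x_a\psi$ or $N^y_b\psi$ is a linear combination of them, with coefficients that do not depend on the model. Therefore $w$ determines every number $\langle M^x_a\psi,N^y_b\psi\rangle$.
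\end{proof}

Next, we produce models with $\beta=0$. Let $J$ be a finite set, partitioned into sets $J_i$ for $i\in\cI$, and write $J_S=\bigcup_{i\in S}J_i$. Let $(\lambda_j)_{j\in J}$ be positive numbers with sum $1$. Assume that for each link $\ell$ we are given a bijection $\pi:J_S\to J_T$ such that
\begin{equation}\label{E:bijection}
\lambda_{\pi(j)}=r\lambda_j,\qquad j\in J_S,
\end{equation}
along with arbitrary signs $\kappa_j\in\{\pm1\}$ for $j\in J_S$. Define a real symmetric matrix $K_\ell$ on $\bC^J$ by
\[
K_\ell e_j=\kappa_je_{\pi(j)},\qquad K_\ell e_{\pi(j)}=\kappa_je_j\qquad(j\in J_S),
\]
and $K_\ell e_j=0$ for $j\in J_R$. Let $\Pi_i$ be the projection onto $\bC^{J_i}$.

\begin{lemma}\label{L:model}
The formulas
\begin{gather*}
\psi=\sum_{j\in J}\sqrt{\lambda_j}\,e_j\otimes e_j,\qquad E_i=\Pi_i\otimes I,\qquad F_i=I\otimes\Pi_i,\\
X_\ell=(K_\ell+\Pi_R)\otimes I,\qquad B^\pm_\ell=I\otimes\big(c\Pi_S-c\Pi_T+\Pi_R\pm\sqrt{st}\,K_\ell\big)
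\end{gather*}
define a finite-dimensional projective model with $\beta=0$.
\end{lemma}
\begin{proof}
The matrix $K_\ell$ anticommutes with $\Pi_S-\Pi_T$, and $K_\ell^2=\Pi_S+\Pi_T$. Since $c^2+st=1$, the operators $X_\ell$ and $B^\pm_\ell$ are symmetries. The terms $\av{E_iF_j}$ and $\av{(I-X_\ell)F_R}$ in \eqref{E:beta} clearly vanish, so it remains to check \eqref{E:equality}. Here
\[
C=I\otimes(c\Pi_S-c\Pi_T+\Pi_R),\qquad D=\sqrt{st}\,I\otimes K_\ell,
\]
which gives the first row of \eqref{E:equality} and $D\psi_R=0$. By \eqref{E:bijection} and the identities $\sqrt{st}=s\sqrt r=t/\sqrt r$, we have
\begin{align*}
D\psi_S&=\sqrt{st}\sum_{j\in J_S}\kappa_j\sqrt{\lambda_j}\,e_j\otimes e_{\pi(j)}=sX_\ell\psi_T,\\
D\psi_T&=\sqrt{st}\sum_{j\in J_S}\kappa_j\sqrt{r\lambda_j}\,e_{\pi(j)}\otimes e_j=tX_\ell\psi_S.\qedhere
\end{align*}
\end{proof}

Condition \eqref{E:bijection} is an equation between multisets, whereas the correlation only records their sums. To exploit the difference we use the identity
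\[
(1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4).
\]
This is the classical example of non-unique factorization for polynomials with non-negative integer coefficients \cite{NH}. It shows that the equation $(1+x+x^2)f=(1+x)g$ has a solution in such polynomials which is not obtained from $(f,g)=(1+x,1+x+x^2)$ by multiplying with a third one.

\begin{theorem}\label{T:17}
There is a nonlocal correlation $p\in C_q$, with six questions for Alice and eleven for Bob, which is an exposed point of $C_{qc}$ and has two projective models on $\bC^{17}\otimes\bC^{17}$ whose states have full Schmidt rank and different Schmidt spectra. This correlation self-tests no entangled state.
\end{theorem}
\begin{proof}
Let $\cI=\{1,\dots,6\}$ and consider the five links
\begin{gather*}
(\{1\},\{2\},2),\qquad(\{2\},\{3\},2),\qquad(\{4\},\{5\},2),\\
(\{1,2,3\},\{4,5\},1),\qquad(\{1,4\},\{6\},1).
\end{gather*}
No two blocks are joined twice. A balanced vector satisfies $w_2=2w_1$, $w_3=4w_1$, $w_5=2w_4$, $3w_4=7w_1$ and $w_6=w_1+w_4$. Hence the only one is
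\[
w=\tfrac1{52}(3,6,12,7,14,10).
\]
By Proposition \ref{P:zero}, the functional $\beta$ vanishes at no more than one point of $C_{qc}$.

Consider the following two choices for the multisets $\{\lambda_j:j\in J_i\}$.
\[
\begin{array}{c|l|l}
i&\text{first choice, times }52&\text{second choice, times }156\\ \hline
1&1,2&1,8\\
2&2,4&2,16\\
3&4,8&4,32\\
4&1,2,4&1,4,16\\
5&2,4,8&2,8,32\\
6&1,1,2,2,4&1,1,4,8,16
\end{array}
\]
Each column has $17$ entries, and the sums are $52$ and $156$. Rows $2$, $3$ and $5$ are obtained by doubling rows $1$, $2$ and $4$, and row $6$ is the union of rows $1$ and $4$. The union of rows $1,2,3$ equals that of rows $4,5$: it is $\{1,2,2,4,4,8\}$ in the first column and $\{1,2,4,8,16,32\}$ in the second. Thus, bijections satisfying \eqref{E:bijection} exist for both choices, and Lemma \ref{L:model} provides two models with $\beta=0$.

These models must have the same correlation $p$, which is exposed by $\beta$. The marginal $w$ shows that $p$ is not deterministic, so it is nonlocal. The largest elements of the two Schmidt spectra are $8/52$ and $32/156$, which are different. Since $17$ is prime, Lemma \ref{L:rank} shows that no entangled state is contained in both vectors.
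\end{proof}

\section{Realizations with coprime Schmidt ranks}\label{S:coprime}

The two states in Theorem \ref{T:17} have the same Schmidt rank, so they are related by invertible local operators. We now remove this last resemblance. The idea is to force the weight of one block in such a way that the block may carry either one element of the Schmidt spectrum, or two elements of half the size. The choice will be governed by whether two symmetries commute or anticommute, and this will be invisible in the correlation.

We use twenty blocks $(i,v)$, with \emph{type} $i\in\{1,\dots,5\}$ and \emph{position} $v\in\{00,01,10,11\}$, and one further block $*$. The links are
\begin{enumerate}
\item[(a)] $(\{(1,v)\},\{(2,v)\},1/2)$ for each $v$,
\item[(b)] $(\{(1,v)\},\{(3,v)\},1/2)$ for each $v$,
\item[(c)] $(\{(1,v),(2,v),(3,v)\},\{(4,v),(5,v)\},1)$ for each $v$,
\item[(d)] $[i;v,v']=(\{(i,v)\},\{(i,v')\},1)$ for each $i$, whenever $v'$ is obtained from $v$ by changing one digit from $0$ to $1$,
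\item[(e)] $(\{(4,00)\},\{*\},1)$.
\end{enumerate}
No two blocks are joined twice. In a balanced vector, the weight of $(i,v)$ is a number $\omega_i$ independent of $v$, and
\begin{equation}\label{E:balance}
\omega_2=\omega_3=\omega_1/2,\qquad\omega_4+\omega_5=2\omega_1,\qquad w_*=\omega_4.
\end{equation}
This leaves one degree of freedom. We will remove it by imposing commutation relations which imply that $\omega_4=\omega_5$.

To state these relations, put $W_\ell=X_\ell(E_S+E_T)$. Let $A_1$, $A_2$ and $A_3$ be the sums of the $W_\ell$ over the links in (a), (b) and (c) respectively, and let
\[
U_i=W_{[i;00,10]}+W_{[i;01,11]},\qquad V_i^\pm=W_{[i;00,01]}\pm W_{[i;10,11]}.
\]
We will force each of the following seven pairs to commute:
\begin{equation}\label{E:pairs}
\begin{gathered}
(A_1,\,U_1+U_2),\qquad(A_1,\,V_1^++V_2^-),\\
(A_2,\,U_1+U_3),\qquad(A_2,\,V_1^++V_3^-),\\
(A_3,\,U_1+\dots+U_5),\qquad(A_3,\,V_1^++\dots+V_5^+),\\
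(U_4+U_5,\,V_4^++V_5^-).
\end{gathered}
\end{equation}
Every entry here has the form $P=\sum_\ell\tau_\ell W_\ell$, where $\tau_\ell=\pm1$ and the sum runs over links whose sets $S\cup T$ are pairwise disjoint. Let $O$ be the set of blocks that belong to none of these sets. The two entries of a pair have the same set $O$.

We enforce commutation by asking for two outcomes at once, as is done in binary constraint system games \cite{CM}. For each pair $(P,Q)$ in \eqref{E:pairs}, give Alice a new question with answer set $\{\pm1\}^2$. In a projective model, this question amounts to two commuting symmetries $\widehat P$ and $\widehat Q$. (They depend on the pair, although the notation suppresses this.) For $P=\sum_\ell\tau_\ell W_\ell$, put
\[
\Gamma(P)=\sum_\ell\gamma_\ell(\tau_\ell\widehat P)+\av{(I-\widehat P)F_O},
\]
and define $\Gamma(Q)$ in the same way. By Lemma \ref{L:ineq}, the linear functional
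\[
\beta'=\beta+\sum_{(P,Q)}\big(\Gamma(P)+\Gamma(Q)\big)
\]
is a sum of non-negative terms on the set $C_{qc}$ of the enlarged scenario.

Given a projective model, let $\cB$ be the unital algebra generated by Bob's projections, and let $\cH_0$ be the closure of $\cB\psi$. When $\beta'=0$, the vector identities of the previous section become operator identities on $\cH_0$.

\begin{lemma}\label{L:operators}
Consider a projective model with $\beta'=0$. The following statements hold.
\begin{enumerate}
\item[\rm(1)] The space $\cH_0$ is invariant under all $E_j$ and $W_\ell$. On this space, $W_\ell$ is self-adjoint, $W_\ell^2=E_S+E_T$ and $W_\ell E_S=E_TW_\ell$.
\item[\rm(2)] For each pair $(P,Q)$ in \eqref{E:pairs}, we have $\widehat P=P+E_O$, $\widehat Q=Q+E_O$ and $PQ=QP$ on $\cH_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A$ commutes with $\cB$, then its restriction to $\cH_0$ is determined by $A\psi$, and $\cH_0$ is invariant under $A$ as soon as $A\psi\in\cH_0$.

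Since $\beta=0$, Proposition \ref{P:zero} applies. Together with \eqref{E:transfer}, it shows that $E_j\psi$ and $X_\ell\psi$ lie in $\cB\psi$. Hence $\cH_0$ is invariant under $E_j$ and $X_\ell$. It also shows that $X_\ell E_R\psi=E_R\psi$ and $X_\ell E_S\psi=\eta_\ell=E_TX_\ell\psi$. Therefore $X_\ell E_R=E_R$ and $X_\ell E_S=E_TX_\ell$ on $\cH_0$. In particular $W_\ell=X_\ell-E_R$ there, and (1) follows.

Let $\ell$ be a link that occurs in $P$. Since $\gamma_\ell(\tau_\ell\widehat P)=0$, Lemma \ref{L:ineq} and \eqref{E:transfer} give
\[
\tau_\ell\widehat P\psi_T=s^{-1}D\psi_S=\xi_\ell,\qquad\tau_\ell\widehat P\psi_S=t^{-1}D\psi_T=\eta_\ell.
\]
Thus $\widehat P(\psi_S+\psi_T)=\tau_\ell W_\ell\psi$. The last term of $\Gamma(P)$ gives $\widehat P\psi_O=\psi_O$. Summing, we find that $\widehat P\psi=(P+E_O)\psi$, so $\widehat P=P+E_O$ on $\cH_0$. The same holds for $Q$. By (1), the products of $E_O$ with $P$ and with $Q$ vanish on $\cH_0$. On that space we therefore have
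\[
PQ+E_O=\widehat P\widehat Q=\widehat Q\widehat P=QP+E_O.\qedhere
\]
\end{proof}

The next proposition is the main step. It rests on the cancellation $1-\frac12-\frac12=0$, which eliminates a quantity that the correlation does not determine.

\begin{proposition}\label{P:unique}
The functional $\beta'$ vanishes at no more than one point of $C_{qc}$.
\end{proposition}
\begin{proof}
Consider a projective model with $\beta'=0$. All operator identities below are understood on $\cH_0$.

We first determine $w$. Put
\[
L_i=\sum_vE_{(i,v)},\qquad Z_i=E_{(i,00)}+E_{(i,01)}-E_{(i,10)}-E_{(i,11)},\qquad G_i=(U_iV_i^+)^2.
\]
By Lemma \ref{L:operators}, the operators $U_i$ and $V_i^\pm$ are symmetries of $L_i\cH_0$, and they vanish on its orthogonal complement. They permute the spaces $E_{(i,v)}\cH_0$: the operator $U_i$ changes the first digit of $v$, and $V_i^\pm$ changes the second. Consequently, $G_i$ commutes with every $E_j$. Moreover, $Z_i$ anticommutes with $U_i$ and commutes with $V_i^+$. Since $V_i^-=Z_iV_i^+$, we obtain
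\[
(U_iV_i^-)^2=-G_i.
\]

The first two pairs in \eqref{E:pairs} now show that $A_1$ commutes with
\[
\big((U_1+U_2)(V_1^++V_2^-)\big)^2=G_1-G_2.
\]
Likewise, $A_2$ commutes with $G_1-G_3$, and $A_3$ commutes with $G_1+\dots+G_5$. The last pair gives $G_4-G_5=L_4+L_5$, that is,
\begin{equation}\label{E:G45}
G_4=L_4,\qquad G_5=-L_5.
\end{equation}

Let $G$ be a linear combination of the $G_i$ that commutes with $A_k$, and let $\ell$ be a link that occurs in $A_k$. Then $G$ commutes with $W_\ell=A_k(E_S+E_T)$. Part (2) of Proposition \ref{P:zero} yields
\[
\langle G\psi_T,\psi_T\rangle=\langle GW_\ell\psi_T,W_\ell\psi_T\rangle=\langle G\xi_\ell,\xi_\ell\rangle=r\langle G\psi_S,\psi_S\rangle.
\]
We apply this to the three combinations found above, and sum over the four positions. Writing $h_i=\av{G_i}$, we get
\[
-h_2=\tfrac12h_1,\qquad-h_3=\tfrac12h_1,\qquad h_4+h_5=h_1+h_2+h_3.
\]
Hence $h_4+h_5=0$, whatever the value of $h_1$. By \eqref{E:G45}, this says that $\omega_4=\omega_5$. Together with \eqref{E:balance}, it forces
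\begin{equation}\label{E:weights}
(\omega_1,\omega_2,\omega_3,\omega_4,\omega_5,w_*)=\tfrac1{34}(2,1,1,2,2,2).
\end{equation}

By Proposition \ref{P:zero}, all probabilities that do not involve one of the new questions are now determined. Fix a pair $(P,Q)$. The four projections for this question are $(I\pm\widehat P)(I\pm\widehat Q)/4$, so we must determine the inner products of
\[
\psi,\qquad\widehat P\psi,\qquad\widehat Q\psi,\qquad\widehat P\widehat Q\psi=\psi_O+PQ\psi
\]
with Bob's vectors $N^y_b\psi$. Apart from $PQ\psi$, all the vectors involved are fixed linear combinations of the orthogonal vectors $\psi_j,\xi_\ell,\eta_\ell$, whose norms are known. It therefore suffices to show that $PQ\psi$ is orthogonal to all $\psi_j,\xi_\ell,\eta_\ell$.

We have $E_jF_kPQ\psi=E_jPQ\psi_k$. This vanishes unless the block $j$ is reached from the block $k$ along a link that occurs in $Q$, followed by a link that occurs in $P$. For the first six pairs in \eqref{E:pairs}, such blocks differ in both type and position. For the last pair, their positions differ in both digits. In all cases, $j\neq k$ and no link joins $j$ to $k$. On the other hand, the vectors $\psi_j,\xi_\ell,\eta_\ell$ lie in the sum of those spaces $E_jF_k\cH$ for which $j$ and $k$ are equal or joined. This proves the required orthogonality.
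\end{proof}

It remains to exhibit models for the two signs of $G_1$.

\begin{theorem}\label{T:coprime}
The functional $\beta'$ exposes a nonlocal correlation $p\in C_q$ in $C_{qc}$, and the following statements hold.
\begin{enumerate}
\item[\rm(1)] For $d=25$, for $d=26$ and for every $d\geq600$, the correlation $p$ has a projective model on $\bC^d\otimes\bC^d$ whose state has full Schmidt rank.
\item[\rm(2)] For every countable set of entangled pure states, $p$ has a finite-dimensional projective model whose state contains none of them.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $g\in\{\pm1\}$. We take six labels $n$, with masses $\mu_n$ and signs $g_n$ as follows.
\[
\begin{array}{c|cccccc}
n&1&2&3&1'&2'&3'\\ \hline
\mu_n&2&1&1&2&1&1\\
g_n&g&-g&-g&g&-g&-g
\end{array}
\]
An unprimed label $n$ has type $n$. A primed label has type $4$ if its sign is positive, and type $5$ otherwise. Let $J_{(i,v)}$ consist of the pairs $(n,v)$ with $n$ of type $i$, and put $\lambda_{(n,v)}=\mu_n/34$. Let $J_*$ be a copy of $J_{(4,00)}$, with the same values of $\lambda$. The labels of type $4$ have total mass $2$ for either value of $g$, so the sum of all the $\lambda_j$ is $(4\cdot8+2)/34=1$.

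For the links in (a), (b), (c) and (d), use the bijections
\[
(1,v)\mapsto(2,v),\qquad(1,v)\mapsto(3,v),\qquad(n,v)\mapsto(n',v),\qquad(n,v)\mapsto(n,v'),
\]
respectively, and for (e) use the copying map. These satisfy \eqref{E:bijection}. Take all signs $\kappa_j$ to be $1$, except that $\kappa_{(n,10)}=g_n$ for the links $[i;10,11]$. Lemma \ref{L:model} gives a model with $\beta=0$, in which $W_\ell=K_\ell\otimes I$.

For a label $n$ of type $i$, identify the span of the four vectors $e_{(n,v)}$ in Alice's space with $\bC^2\otimes\bC^2$ through the digits of $v$. On this span,
\[
U_i=\sigma\otimes I,\qquad V_i^\pm=\begin{bmatrix}1&0\\0&\pm g_n\end{bmatrix}\otimes\sigma,\qquad\text{where }\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The operators $A_k$ exchange labels and leave positions unchanged. The labels exchanged by $A_1$ and $A_2$ have opposite signs, while those exchanged by $A_3$ have equal signs. Hence the first six pairs in \eqref{E:pairs} commute. The last pair commutes because $V_4^+$ and $V_5^-$ both act as $I\otimes\sigma$.

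We may therefore answer the new questions with the commuting symmetries $\widehat P=P+E_O$ and $\widehat Q=Q+E_O$. If $\ell$ occurs in $P$, then $\tau_\ell\widehat P$ agrees with $X_\ell$ on $\psi_S$ and $\psi_T$, so $\gamma_\ell(\tau_\ell\widehat P)=0$ by Lemma \ref{L:ineq}. Also $\widehat P\psi_O=\psi_O$. Thus $\Gamma(P)=0$, and similarly $\Gamma(Q)=0$, so that $\beta'=0$.

By Proposition \ref{P:unique}, the models for $g=1$ and $g=-1$ have the same correlation $p$, and $p$ is exposed by $\beta'$. It is not deterministic by \eqref{E:weights}, so it is nonlocal. The set $J_*$ has one element if $g=1$ and two if $g=-1$. Hence the two states have Schmidt ranks $25$ and $26$.

Given finitely many finite-dimensional models of $p$, with states $\psi^{(k)}$, and positive numbers $\theta_k$ with sum $1$, we may take direct sums of the local spaces and of the measurements, and use the state $\bigoplus_k\sqrt{\theta_k}\,\psi^{(k)}$. This is again a model of $p$, and its Schmidt spectrum is the union of the multisets $\theta_k\spec(\psi^{(k)})$. If $d\geq600$, write $d=25q+k$ with $0\leq k\leq24\leq q$. Then $d=25(q-k)+26k$, which proves (1).

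For (2), let $1/4<\theta<1$. Form the direct sum of the model of rank $26$ with weight $\theta$ and three copies of the model of rank $25$, each with weight $(1-\theta)/3$. The resulting state has prime Schmidt rank $101$, and the largest element of its Schmidt spectrum is $\theta/17$. By Lemma \ref{L:rank}, a given entangled state is contained in it for at most one value of $\theta$. A countable set of entangled states thus excludes only countably many values of $\theta$, and any other value gives the required model.
\end{proof}

We have not tried to minimize the size of our examples. Since none exists with two binary questions per party \cite{BB}, the following question is natural.

\begin{question}
Which are the smallest scenarios that admit a nonlocal extreme correlation self-testing no entangled state?
\end{question}

\end{document}
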